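\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\spnewtheorem{obs}[theorem]{Observation}{\itshape}{\normalfont}
\newcommand{\conv}[1]{{\rm conv}(#1)}
\newcommand{\hn}[1]{{\rm hn}(#1)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}

\title{Convexity in minor-free partial cubes:\\ a trichotomy for the hull number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the hull number problem for partial cubes in every minor-closed class of graphs. If the class misses an apex graph, the problem is solvable in polynomial time. In every other proper minor-closed class it is NP-complete, but it has a polynomial-time approximation scheme and can be solved in time $n^{O(\sqrt h)}$, where $h$ is the hull number. Without an excluded minor there is no approximation scheme unless ${\rm P}={\rm NP}$.

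The polynomial case covers every fixed surface, allows vertex weights, and extends to all graphs whose convex sets are intersections of halfspaces. Its restriction to planar partial cubes was conjectured by Albenque and Knauer.

The algorithms rest on two results. Any family of halfspaces of a graph can be hit optimally in polynomial time, given a tree-decomposition whose bags have no large convexly independent subset. Every minor-free partial cube has a tree-decomposition whose bags are covered by $O(\sqrt h)$ shortest paths.
\end{abstract}

\section{Introduction}
This paper locates the border of tractability for the hull number of partial cubes among minor-closed classes. The border is formed by the \emph{apex graphs}, that is, the graphs that can be made planar by deleting one vertex. Excluding any apex graph as a minor makes the problem polynomial. Excluding any other graph leaves it NP-complete, but allows approximation within every factor $1+\varepsilon$. The full statement is Theorem~\ref{thm:main}.

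A \emph{partial cube} is a graph whose vertices can be labeled by binary words of a common length in such a way that graph distance equals Hamming distance. These graphs go back to Graham and Pollak~\cite{GP}. They include median graphs, linear extension graphs of posets and tope graphs of oriented matroids.

\medskip
A set of vertices of a connected graph $G=(V,E)$ is \emph{convex} if it contains every \emph{geodesic}, i.e., shortest path, between two of its elements. We write $\conv{S}$ for the smallest convex set containing $S$. If $\conv{S}=V$, then $S$ is a \emph{hull set}. The least size of a hull set is the \emph{hull number} $\hn{G}$ of Everett and Seidman~\cite{ES}.

Computing the hull number is NP-hard in general graphs~\cite{Dou}, in bipartite graphs~\cite{Ara} and in chordal graphs~\cite{BDPR}. It is APX-hard in general graphs~\cite{CDS} and polynomial for bounded treewidth~\cite{KMS}. The work closest to ours is that of Albenque and Knauer~\cite{AK}. They showed that in a partial cube the problem is a hitting set problem for halfspaces, that it is NP-complete, and that it is polynomial for planar quadrangulations. They made three conjectures. One concerns poset dimension and is not treated here. One concerns lattices and was proved by Knauer and Nisse~\cite{KN}. The remaining one, phrased in terms of Jordan curves, asks for a polynomial algorithm for all planar partial cubes. Their algorithm for quadrangulations uses that a certain intersection graph of halfspaces is chordal, which they note already fails for other planar partial cubes. Our method uses neither chordality nor a Helly property.

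\medskip
The paper is organized as follows. Section~\ref{sec:sep} studies how halfspaces cross a separator that consists of a few geodesics, or more generally has no large convexly independent subset. Arbitrarily many halfspaces may cross such a separator. We show that, once a bounded part of a hitting set is known, there are only polynomially many ways to share them between the two sides.

Section~\ref{sec:NP} proves NP-completeness for median graphs that are apex graphs, which strengthens the hardness result of~\cite{AK}.

Section~\ref{sec:dp} turns the results of Section~\ref{sec:sep} into an exact algorithm. It applies to any family of halfspaces in any graph with a suitable tree-decomposition.

Section~\ref{sec:minor} constructs such tree-decompositions. If an apex graph is excluded, each bag is covered by a bounded number of geodesics. This yields the polynomial case, and with it the conjecture on Jordan curves. For partial cubes with an arbitrary excluded minor, $O(\sqrt{\hn{G}})$ geodesics suffice.

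Section~\ref{sec:ptas} derives the approximation scheme and completes the classification. Section~\ref{sec:con} lists some open questions.

\section{Halfspaces and separators}\label{sec:sep}
Throughout, $G=(V,E)$ is a finite, simple, connected graph with $n\geq2$ vertices, and $k\geq1$ is an integer. A \emph{halfspace} is a set $H\subseteq V$ such that $H$ and $V\setminus H$ are both non-empty and convex. The graph is an \emph{$S_3$-graph} if every convex set is an intersection of halfspaces, see~\cite{Che}. A set of vertices \emph{hits} a family $\HH$ if it meets all its members. For $X\subseteq V$, we denote by $\HH-X$ the family of members of $\HH$ disjoint from $X$.

\begin{obs}\label{obs:basic}
A halfspace that meets $\conv{X}$ meets $X$. In particular, a halfspace that meets a geodesic contains one of its ends. In an $S_3$-graph, the hull sets are exactly the sets hitting the family of all halfspaces.
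\end{obs}

We use the following standard facts, see~\cite{Djo} and~\cite[Section~2]{AK}. Partial cubes are bipartite $S_3$-graphs. Their halfspaces are obtained by fixing one non-constant coordinate of the labels. There are fewer than $2n$ of them, and they can be listed in polynomial time. For an edge $ab$, the only halfspace containing $b$ but not $a$ is $\{z\mid d(z,b)<d(z,a)\}$. A vertex outside a halfspace has at most one neighbor in it.

Back in a general graph, a set $Z$ is \emph{convexly independent} if $z\notin\conv{Z\setminus\{z\}}$ for all $z\in Z$. The \emph{convex rank} of $U\subseteq V$ is the largest size of a convexly independent subset of $U$. Of three vertices on a geodesic, one is in the convex hull of the other two. Hence:

\begin{obs}\label{obs:geo}
A set covered by $k$ geodesics has convex rank at most $2k$.
\end{obs}

An ordered partition $(A,B)$ of $V$ is \emph{$k$-thin} if some set $U$ of convex rank at most $k$ meets every path from $A$ to $B$. The first lemma disposes of the halfspaces that are hit on both sides.

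\begin{lemma}\label{lem:both}
Let $(A,B)$ be $k$-thin and $S\subseteq V$. There is a set $X\subseteq S$ with $|X|\leq2k$ that meets every halfspace meeting both $S\cap A$ and $S\cap B$.
\end{lemma}
\begin{proof}
For $a\in S\cap A$ and $b\in S\cap B$, choose a vertex $u(a,b)\in U$ on a geodesic from $a$ to $b$. Let $C$ be the set of chosen vertices and let $C'\subseteq C$ be inclusion-minimal with $\conv{C'}=\conv{C}$. Then $C'$ is convexly independent, so $|C'|\leq k$. Write each element of $C'$ in one way as $u(a,b)$ and put $a$ and $b$ into $X$. Then $C\subseteq\conv{X}$. A halfspace containing some $a\in S\cap A$ and some $b\in S\cap B$ contains $u(a,b)$, so it meets $X$ by Observation~\ref{obs:basic}.
\end{proof}

The other halfspaces met by $S$ are hit on exactly one side. The following notion records on which. Given $(A,B)$ and a family $\FF$ of halfspaces, a subfamily $\ZZ\subseteq\FF$ is a \emph{split} of $\FF$ if
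\begin{itemize}
\item each member of $\ZZ$ contains a vertex of $A$ lying in no member of $\FF\setminus\ZZ$, and
\item each member of $\FF\setminus\ZZ$ contains a vertex of $B$ lying in no member of $\ZZ$.
\end{itemize}
Recall the Sauer--Shelah lemma~\cite{Sau}: a set system on $m$ elements that shatters no set of size $k+1$ has at most $(m+1)^k$ members.

\begin{lemma}\label{lem:splits}
If $(A,B)$ is $k$-thin, then a family $\FF$ of $m$ halfspaces has at most $(m+1)^k$ splits. They can be listed in time $(n+m)^{O(k)}$.
\end{lemma}
\begin{proof}
If $\ZZ$ is a split of $\FF$ and $\FF'\subseteq\FF$, then $\ZZ\cap\FF'$ is a split of $\FF'$. Suppose that the splits of $\FF$ shatter $\FF'=\{H_1,\ldots,H_t\}$, and put
\[R_i=H_i\setminus\bigcup_{j\neq i}H_j.\]
Since $\{H_i\}$ is a split of $\FF'$, the set $R_i$ meets $A$. Since $\FF'\setminus\{H_i\}$ is a split too, $R_i$ meets $B$. As an intersection of halfspaces, $R_i$ is convex and thus connected. Therefore it contains a vertex $u_i\in U$. The convex set $V\setminus H_i$ contains every $u_j$ with $j\neq i$ but not $u_i$. So $u_1,\ldots,u_t$ are distinct and convexly independent, and $t\leq k$. This gives the bound.

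To list the splits, insert the members of $\FF$ one at a time. Every split of the enlarged family is one of the two extensions of a split of the previous family, and the definition can be tested in polynomial time.
\end{proof}

\section{NP-completeness in apex partial cubes}\label{sec:NP}
A partial cube is a \emph{median graph} if its set of labels is closed under taking the coordinatewise majority of three words. The graphs constructed below are, for triangle-free $\Gamma$, simplex graphs in the sense of Bandelt and van de Vel~\cite{BV}.

\begin{theorem}\label{thm:NP}
Given an integer $h$ and a median graph $G$ that is an apex graph, it is NP-complete to decide whether $\hn{G}\leq h$.
\end{theorem}
\begin{proof}
Membership in NP follows from Observation~\ref{obs:basic}. Let $\Gamma$ be a simple graph of maximum degree at most three whose vertex cover number ${\rm vc}(\Gamma)$ is at least three. Write $\delta(x)$ for the set of edges at a vertex $x$. The vertices of $G_\Gamma$ are the subsets of the sets $\delta(x)$, and two of them are adjacent if they differ in one element. Since this family is closed under taking subsets, $G_\Gamma$ is a partial cube. Its halfspaces are $\{Z\mid f\in Z\}$ and $\{Z\mid f\notin Z\}$ for the edges $f$ of $\Gamma$.

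The members of a hull set cover all edges of $\Gamma$, so $\hn{G_\Gamma}\geq{\rm vc}(\Gamma)$. Conversely, given a vertex cover $C$, every edge belongs to at least one and at most two of the sets $\delta(x)$ with $x\in C$. As $|C|\geq3$, these sets hit all halfspaces. Thus $\hn{G_\Gamma}={\rm vc}(\Gamma)$.

Vertex cover is NP-complete for planar graphs of maximum degree three~\cite{GJ}. Subdividing an edge twice raises ${\rm vc}$ by one, so we may take $\Gamma$ planar and triangle-free. The vertices of $G_\Gamma$ are then exactly the sets of pairwise incident edges. Any two elements of the majority of three sets lie together in one of these sets, so $G_\Gamma$ is a median graph.

Finally, delete the vertex $\emptyset$. Draw $\{f\}$ in the middle of the edge $f$, and draw the larger subsets of $\delta(x)$ around $x$. If $x$ has degree three, the non-empty subsets of $\delta(x)$ form a hexagon with one more vertex inside it. If $x$ has degree two, they form a path. This drawing is plane, so $G_\Gamma$ is an apex graph.
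\end{proof}

Vertex cover is APX-hard in cubic graphs~\cite{AliK}. Hence the identity $\hn{G_\Gamma}={\rm vc}(\Gamma)$ also gives:

\begin{obs}\label{obs:APX}
Computing the hull number of a partial cube is APX-hard.
\end{obs}

\section{The hull number of a graph of bounded convex width}\label{sec:dp}
The \emph{convex width} of a tree-decomposition of $G$ is the largest convex rank of one of its bags. The bags themselves may be arbitrarily large.

\begin{theorem}\label{thm:dp}
Let $G$ be given with non-negative vertex weights, a tree-decomposition of convex width at most $k$, and a family $\HH$ of $m$ halfspaces. A hitting set of $\HH$ of minimum weight can be computed in time $(n+m)^{O(k)}$.
\end{theorem}
\begin{proof}
We first simplify the decomposition. For each $u\in V$, attach a new leaf, named $u$, to a node whose bag contains $u$, and give it the same bag. Replace each node of degree more than three by a tree of copies of itself. Then repeatedly delete unnamed leaves and suppress nodes of degree two. We obtain a tree $T$ with fewer than $2n$ nodes, whose set of leaves is $V$ and whose other nodes have degree three. Each edge of $T$ divides $V$ into two parts. A bag meets all paths between these parts, so the partition is $k$-thin.

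\medskip\noindent\emph{The algorithm.}
Call a family \emph{basic} if it is a split of $\HH-X$ with respect to $(A,B)$, for some $X\subseteq V$ with $|X|\leq2k$ and some ordered partition $(A,B)$ given by an edge of $T$. The \emph{states} are the empty family and all families
\[(\HH\cap\ZZ_1\cap\dots\cap\ZZ_j)-Q,\]
where $0\leq j\leq6$, the $\ZZ_i$ are basic, and $Q\subseteq V$ has size at most $12k$. By Lemma~\ref{lem:splits}, the states can be listed in time $(n+m)^{O(k)}$.

For each state $\DD$ we store a set $\sigma(\DD)$ hitting $\DD$. Initially it is $\emptyset$ for the empty family and $V$ for all others. In one \emph{round}, we go through all states $\DD,\DD_1,\DD_2$ and all $Y\subseteq V$ with $|Y|\leq2k$. Whenever
\[Y\cup\sigma(\DD_1)\cup\sigma(\DD_2)\]
hits $\DD$ and is lighter than $\sigma(\DD)$, it replaces $\sigma(\DD)$. After $2n$ rounds we return $\sigma(\HH)$. This is a hitting set, and the running time is as claimed.

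\medskip\noindent\emph{Optimality.}
Let $w$ denote the weight and fix an optimal hitting set $S$. For each edge $e$ of $T$, let $X_e\subseteq S$ be given by Lemma~\ref{lem:both}. For $R\subseteq S$, put
\[\HH[R]=\{H\in\HH\mid H\cap S\subseteq R\}.\]
For a subtree $P$ of $T$, let $\partial P$ be the set of edges of $T$ with exactly one end in $P$. A \emph{piece} is a pair $(P,Q)$ with $Q\subseteq S\cap P$ such that
\[X_e\cap P\subseteq Q\ \text{ for all }e\in\partial P,\qquad\text{and}\qquad|\partial P|+\frac{|Q|}{2k}\leq6.\]
One may think of $Q$ as the vertices of $S$ in $P$ that have already been paid for. Let $R=(S\cap P)\setminus Q$. We show that $\HH[R]$ is a state and that, after as many rounds as $P$ has nodes, $w(\sigma(\HH[R]))\leq w(R)$. For the piece $(T,\emptyset)$ this proves the theorem.

For $e\in\partial P$, let $A_e$ be the set of leaves on the same side of $e$ as $P$. If $H\in\HH-X_e$, then $H\cap S$ is non-empty and lies on one side of $e$. Consequently
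\[\ZZ_e=\{H\in\HH-X_e\mid H\cap S\subseteq A_e\}\]
is a split of $\HH-X_e$ with respect to $(A_e,V\setminus A_e)$, as witnessed by vertices of $S$. A leaf lies in $P$ if and only if it lies in all the sets $A_e$, and $R$ is disjoint from $X_e$ for all $e\in\partial P$. Therefore
\[\HH[R]=\Big(\HH\cap\bigcap_{e\in\partial P}\ZZ_e\Big)-Q,\]
which is a state.

We bound the weight by induction on the number of nodes of $P$. If $P$ is a single node, then $|R|\leq1$, and we can take $Y=R$ and $\DD_1=\DD_2=\emptyset$.

Otherwise, define the \emph{load} of a node of $P$ as the number of edges of $\partial P$ at it, plus $1/(2k)$ if it belongs to $Q$. The total load is at most $6$. We claim that some edge of $P$ divides $P$ into two subtrees of load at most $4$. If not, orient each edge of $P$ towards its side of load more than $4$. Let $t$ be a sink and $e$ an edge of $P$ at $t$. Every component of $P-t$ has load less than $2$. If $t$ is a leaf of $T$, its side of $e$ has load at most $1/2$. If not, then $t\notin Q$, and each of the two other edges of $T$ at $t$ accounts for less than $2$ of the load on that side. Both cases contradict the orientation of $e$.

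So let $e$ divide $P$ into $P_1$ and $P_2$, each of load at most $4$. Put $Y=X_e\cap R$ and $Q_i=(Q\cup Y)\cap P_i$. Then $X_e\cap P_i\subseteq Q_i$. The new boundary edge $e$ adds one to the load of $P_i$, and $Y$ adds at most one. Hence both $(P_i,Q_i)$ are pieces. With $R_i=(S\cap P_i)\setminus Q_i$, the set $R$ is the disjoint union of $Y$, $R_1$ and $R_2$.

If $H\in\HH[R]$ misses $Y$, then it misses $X_e$. So $H\cap S$ lies on one side of $e$, and $H$ belongs to $\HH[R_1]$ or $\HH[R_2]$. Thus $Y\cup\sigma(\HH[R_1])\cup\sigma(\HH[R_2])$ hits $\HH[R]$. By induction, in the round in question its weight is at most $w(Y)+w(R_1)+w(R_2)=w(R)$.
\end{proof}

To pass from hitting sets to hull sets we need the list of all halfspaces. For plane graphs such a list was computed by Glantz and Meyerhenke~\cite{GM}. Here it comes from a second use of the Sauer--Shelah lemma.

\begin{corollary}\label{cor:dp}
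Given a tree-decomposition of convex width at most $k$, a hull set of minimum weight can be computed in time $n^{O(k)}$ in a partial cube, and in time $n^{O(k^2)}$ in an $S_3$-graph.
\end{corollary}
\begin{proof}
For partial cubes, combine Observation~\ref{obs:basic} and Theorem~\ref{thm:dp}. For $S_3$-graphs it suffices to list the halfspaces in time $n^{O(k)}$.

Call $X\subseteq Z$ \emph{separated in $Z$} if $\conv{X}\cap\conv{Z\setminus X}=\emptyset$. In that case $X\cap Z'$ is separated in $Z'$ for each $Z'\subseteq Z$. Suppose that $|Z|\geq2$ and all subsets of $Z$ are separated in $Z$. Some edge of the tree $T$ above has at least $|Z|/3$ elements of $Z$ on each side. Choose $\lceil|Z|/3\rceil$ disjoint pairs $\{a_i,b_i\}\subseteq Z$ with one vertex on each side. A geodesic from $a_i$ to $b_i$ contains a vertex $u_i$ of the bag separating the two sides. As $\{a_i,b_i\}$ is separated in $Z$, the $u_i$ are distinct and convexly independent. Hence $|Z|\leq3k$.

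It follows that every $Z\subseteq V$ has at most $(n+1)^{3k}$ separated subsets. We list them by adding one vertex at a time to $Z$. For $Z=V$ they are $\emptyset$, $V$ and the halfspaces.
\end{proof}

\section{Minor-free partial cubes}\label{sec:minor}
From now on $M$ is a fixed graph, and all constants may depend on it. The main result of this section is the following.

\begin{theorem}\label{thm:dec}
Let $G$ have no minor isomorphic to $M$. One can compute in polynomial time a tree-decomposition of $G$ in which each bag is covered by
\begin{itemize}
\item[(i)] $O(1)$ geodesics, if $M$ is an apex graph;
\item[(ii)] $O(\sqrt{|S|})$ geodesics, if $G$ is a partial cube given with a hull set $S$.
\end{itemize}
\end{theorem}

Separators made of geodesics go back to Lipton and Tarjan~\cite{LT}. Abraham and Gavoille~\cite{AG} separate minor-free graphs by a bounded number of paths, but each path is only shortest after the previous ones are deleted, so Observation~\ref{obs:geo} does not apply. Part~(i) is an adaptation of the arguments of Eppstein~\cite{Epp} and of Dujmovi\'c, Morin and Wood~\cite{DMW}. In part~(ii) the square root arises as for the Voronoi separators of Marx and Pilipczuk~\cite{MP}. The new ingredient is Lemma~\ref{lem:forest}, which uses the hull set to steer geodesics around the apices.

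In a rooted forest, the \emph{root path} of a vertex is the path joining it to the root of its component.

\begin{lemma}\label{lem:forest}
Let $G$ be a partial cube, $S$ a hull set, and $Z=\{a_1,\ldots,a_p\}\subseteq V$. One can compute in polynomial time a rooted spanning forest of $G-Z$ with at most $|S|+2p^2$ roots, in which each root path is the union of at most $p+1$ geodesics of $G$.
\end{lemma}
\begin{proof}
For each ordered pair of distinct $a,a'\in Z$, let $x(a,a')$ be the last vertex before $a'$ on some geodesic from $a$ to $a'$. The halfspace containing $a'$ but not $x(a,a')$ does not contain $a$. Let $y(a,a')$ be the unique neighbor of $a$ in this halfspace, if there is one. Let $R$ consist of those vertices outside $Z$ that belong to $S$ or are of the form $x(a,a')$ or $y(a,a')$. These will be the roots.

A path is \emph{$a$-ascending} if the distance from $a$ increases at each step. Such a path is a geodesic. We claim that each neighbor $b\notin Z$ of a vertex $a\in Z$ is joined to $R$ by an $a$-ascending path in $G-Z$, possibly of length zero.

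Let $H=\{z\mid d(z,b)<d(z,a)\}$. Every geodesic from $b$ to a vertex of $H$ is $a$-ascending and stays in $H$. The halfspace $H$ meets $S$, and hence $R\cup Z$. Choose $z\in H\cap(R\cup Z)$ closest to $a$. If $z\in R$, then a geodesic from $b$ to $z$ avoids $Z$ by the choice of $z$. If $z\in Z$, then $x(a,z)$ belongs to $R\cup Z$ and is closer to $a$, so it is not in $H$. Thus $H$ is the halfspace containing $z$ but not $x(a,z)$, and $b=y(a,z)\in R$. This proves the claim.

Put $U_0=R$. For $i=1,\ldots,p$, let $U_i\supseteq U_{i-1}$ be the set of vertices from which an $a_i$-ascending path in $G-Z$ leads to $U_{i-1}$. Each vertex of $U_i\setminus U_{i-1}$ takes as its parent the next vertex of such a path. Following parents from $U_i$ we trace an $a_i$-ascending path until we enter $U_{i-1}$. So we get a forest on $U_p$ whose root paths consist of at most $p$ geodesics, or of a single root.

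By the claim, no vertex outside $Z\cup U_p$ has a neighbor in $Z$. Each such vertex takes as its parent a neighbor that is closer to $U_p$ in $G$. This parent is not in $Z$, and root paths gain at most one geodesic.
\end{proof}

The next two lemmas convert a forest with few roots into a tree-decomposition.

\begin{lemma}\label{lem:surface}
Let $\Gamma$ be a graph drawn in a surface of bounded Euler genus, with a rooted spanning forest $F$ that has $N\geq1$ roots. One can compute in polynomial time a tree-decomposition of $\Gamma$ whose bags are unions of $O(\sqrt N)$ root paths.
\end{lemma}
\begin{proof}
By adding edges, with loops and parallel edges allowed, we may assume that $\Gamma$ is connected and that each face is a disc bounded by at most three edges. Let $g$ be the Euler genus. Let $D$ be the dual graph without the edges dual to $F$.

For a vertex $u$, let $F_u$ be the subtree formed by $u$ and its descendants, and let $D_u$ be the set of faces incident with a vertex of $F_u$. The boundary of a thin neighborhood of $F_u$ is a closed curve that visits exactly the faces in $D_u$. It crosses no edge of $F$, except that it crosses the parent edge of $u$ once if $u$ is not a root. So $D_u$ induces a connected subgraph of $D$. In particular the two faces at an edge of $F$ are connected in $D$, and hence $D$ is connected.

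The graph $D$ has maximum degree at most three, and Euler's formula gives $|E(D)|-|V(D)|=N+g-2$. After repeatedly deleting vertices of degree one and suppressing vertices of degree two, at most $2(N+g)$ vertices remain. The separator theorem for surfaces~\cite{GHT} yields a tree-decomposition of width $O(\sqrt N)$ of the remaining graph, and therefore of $D$.

In each bag, replace every face by the root paths of its at most three vertices. A vertex $u$ lies in the new bag exactly if the old bag meets $D_u$. Since $D_u$ is connected, these bags form a subtree. The two ends of an edge lie on a common face and thus in a common bag.
\end{proof}

A graph $J$ is \emph{$\ell$-almost embedded} if, after deleting at most $\ell$ vertices called \emph{apices}, it is a union $J_0\cup J_1\cup\dots\cup J_q$ with $q\leq\ell$ as follows. The graph $J_0$ is drawn in a surface of Euler genus at most $\ell$. The \emph{vortices} $J_1,\ldots,J_q$ are pairwise disjoint, and they come with pairwise disjoint closed discs in the surface. The disc of $J_i$ meets the drawing exactly in the vertices $x_1,\ldots,x_t$ of $J_0\cap J_i$, which appear on its boundary in this order and are called \emph{boundary vertices}. Moreover, $J_i$ has a path-decomposition with $t$ bags of size at most $\ell$, the $j$-th of which contains $x_j$. An apex is \emph{major} if it has a neighbor in $J_0$ that is not a boundary vertex.

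We use the structure theorem of Robertson and Seymour~\cite{RS} in the form given by Dvo\v r\'ak and Thomas~\cite[Theorem~12 and the remark following it]{DT}. The bound on the size of the cliques is automatic, see~\cite{JW}.

\begin{theorem}[\cite{RS,DT}]\label{thm:RS}
There is a constant $\ell$ with the following property. For any graph $G$ without $M$-minor, one can compute in polynomial time a tree-decomposition and, for each bag $W$, an $\ell$-almost embedded graph $J\supseteq G[W]$ with vertex set $W$, such that the intersection of $W$ with any adjacent bag is a clique of $J$ of size at most $\ell$. If $M$ is an apex graph, then no apex is major.
\end{theorem}

\begin{lemma}\label{lem:torso}
Let $W$ and $J$ be as in Theorem~\ref{thm:RS}, and let $Z$ be the set of major apices of $J$. Given a rooted spanning forest $F$ of $G-Z$ with at most $N$ roots, where $N\geq1$, one can compute in polynomial time a tree-decomposition of $J$ whose bags are covered by $Z$ and $O(\sqrt N)$ root paths of $F$.
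\end{lemma}
\begin{proof}
The neighborhood of each component of $G-W$ is a clique of $J$ of size at most $\ell$. Define a forest $F'$ on $W\setminus Z$ by giving each vertex as its parent its nearest proper ancestor in $F$ that lies in $W$, if there is one. A vertex and its parent are adjacent in $G$ or are neighbors of a common component of $G-W$. So $F'$ is a subgraph of $J$. A root of $F'$ is a root of $F$, or a neighbor of a component of $G-W$ containing a root of $F$. So $F'$ has at most $\ell N$ roots.

Obtain $\Gamma$ from $J_0$ by drawing, in the disc of each vortex, the path $x_1\ldots x_t$ and a new \emph{hub} adjacent to all of $x_1,\ldots,x_t$. If $\Gamma$ is empty, then $J$ consists of apices and one bag suffices. Otherwise, make each hub a root and the parent of its boundary vertices, and let all other vertices of $J_0$ keep their parents in $F'$. Such a vertex is adjacent to no apex outside $Z$, so its parent edge belongs to $J_0$. We obtain a spanning forest of $\Gamma$ with at most $\ell N+\ell$ roots. Each of its root paths contains at most one boundary vertex and, apart from a hub, is contained in a root path of $F$.

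Apply Lemma~\ref{lem:surface} to this forest. Whenever a bag contains a boundary vertex $x_j$, add to it the $j$-th bag of the corresponding vortex. Then add all apices to all bags and delete the hubs. For a vertex of a vortex, the boundary vertices whose vortex bags contain it form a path in $\Gamma$. Hence the result is a tree-decomposition of $J$. Each bag has gained $O(\sqrt N)$ vertices, and each of them lies in $Z$ or on its own root path in $F$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dec}]
Apply Lemma~\ref{lem:torso} to each bag of the decomposition in Theorem~\ref{thm:RS}. In case~(i) we have $Z=\emptyset$, and we take for $F$ a breadth-first search tree of $G$. In case~(ii) we have $|Z|\leq\ell$, and we take the forest of Lemma~\ref{lem:forest}. In both cases the bags obtained are covered by the claimed number of geodesics of $G$.

For adjacent bags $W$ and $W'$, the set $W\cap W'$ is a clique in both almost embedded graphs. So it lies in a bag of each of the two new decompositions. Joining these two nodes by an edge, for all adjacent $W$ and $W'$, gives a tree-decomposition of $G$.
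\end{proof}

Together with Observation~\ref{obs:geo}, Theorem~\ref{thm:dp} and Corollary~\ref{cor:dp}, part~(i) gives:

\begin{corollary}\label{cor:apex}
Let $M$ be an apex graph. In graphs without $M$-minor, a minimum-weight hitting set of any given family of halfspaces can be computed in polynomial time. So can a minimum-weight hull set of an $S_3$-graph without $M$-minor, and in particular of a partial cube without $M$-minor.
\end{corollary}

The graphs $K_{3,t}$ are apex graphs, and each surface excludes one of them. So Corollary~\ref{cor:apex} applies on every fixed surface. It also applies with $M=K_5$, whereas the hard instances of Theorem~\ref{thm:NP} have no $K_6$-minor.

Albenque and Knauer~\cite[Section~5]{AK} show that the region graph of what they call a non-separating arrangement of Jordan curves is a planar partial cube, in which the regions inside a curve form a halfspace. A point can be moved off the curves without leaving any open interior. Hence their conjecture on Jordan curves is a special case of Corollary~\ref{cor:apex}: the open interiors of such an arrangement can be hit optimally in polynomial time.

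\section{Approximating the hull number}\label{sec:ptas}
Let $M$ be arbitrary again. Approximation schemes for hitting certain families of connected subgraphs are known on surfaces, through local search~\cite{RamS}. We instead cut the instance along separators that are small compared with a known solution, in the spirit of bidimensionality~\cite{FLRS}.

\begin{theorem}\label{thm:ptas}
For $0<\varepsilon\leq1$, a hull set of size at most $(1+\varepsilon)\hn{G}$ in a partial cube $G$ without $M$-minor can be computed in time $n^{O(1/\varepsilon)}$.
\end{theorem}
\begin{proof}
Write $\tau(\FF)$ for the least size of a set hitting $\FF$, and $\HH_v$ for the family of halfspaces not containing the vertex $v$. As observed in~\cite{AK},
\[\hn{G}=1+\min_{v\in V}\tau(\HH_v),\]
and adding $v$ to a hitting set of $\HH_v$ gives a hull set. So it suffices to approximate $\tau(\HH_v)$ for a fixed $v$. We first show that there is a constant $c$ such that, given a non-empty family $\FF\subseteq\HH_v$ and a set $S$ hitting it,
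\begin{itemize}
\item[(a)] a smallest hitting set of $\FF$ can be found in time $n^{O(\sqrt{|S|})}$;
\item[(b)] one can find in polynomial time a set $Y$ with $|Y|\leq c\sqrt{|S|}$ and a partition of $\FF-Y$ into subfamilies whose unions are pairwise disjoint and contain at most $|S|/2$ vertices of $S$ each.
\end{itemize}
Let $\pi$ project the labels of $G$ onto the coordinates that define members of $\FF$. Since geodesics project onto geodesics of the hypercube, the image induces a partial cube $G'$, and each edge of $G'$ is the image of an edge of $G$. The fibers of $\pi$ are convex and thus connected, so $G'$ is a minor of $G$. The halfspaces of $G'$ are the sets $\pi(H)$ with $H\in\FF$ and their complements. Therefore $\pi(S\cup\{v\})$ is a hull set of $G'$. By Theorem~\ref{thm:dec}(ii) we obtain a tree-decomposition of $G'$ whose bags are covered by $O(\sqrt{|S|})$ geodesics. As $H=\pi^{-1}(\pi(H))$ for $H\in\FF$, Theorem~\ref{thm:dp} gives~(a).

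Some bag $W$ has the property that each component of $G'-W$ contains the images of at most $|S|/2$ vertices of $S$. Let $Y$ contain one preimage of each end of the geodesics covering $W$. If $H\in\FF-Y$, then $\pi(H)$ misses $W$ by Observation~\ref{obs:basic}. Being connected, it lies in one component of $G'-W$. Grouping the members of $\FF-Y$ by these components gives~(b).

\medskip
Put $\eta=\varepsilon/2$ and $r=(4c/\eta)^2$. Given a hitting set $S_0$ of $\HH_v$, we construct another one, $S_1$, recursively, starting from the pair $(\HH_v,S_0)$. For a pair $(\FF,S)$ with $|S|\leq r$, add a smallest hitting set of $\FF$ to $S_1$, using~(a). If $|S|>r$, apply~(b), add $Y$ to $S_1$, and continue with each non-empty subfamily, paired with the part of $S$ in its union. This takes time $n^{O(1/\varepsilon)}$.

The families at which the recursion stops have pairwise disjoint unions. Together they thus contribute at most $\tau(\HH_v)$ vertices. To count the sets $Y$, charge $c/\sqrt{|S|}$ to each vertex of $S$ when~(b) is applied. The sets $S$ for which a given vertex is charged have size more than $r$, and their sizes at least halve each time. So its total charge is at most
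\[\frac{c}{\sqrt r}\sum_{i\geq0}2^{-i/2}<\frac{4c}{\sqrt r}=\eta.\]
Hence $|S_1|\leq\tau(\HH_v)+\eta|S_0|$.

Start with $S_0=V$, and replace $S_0$ by $S_1$ as long as this decreases its size. After at most $n$ repetitions we have $|S_0|\leq|S_1|$, and then
$|S_0|\leq\tau(\HH_v)/(1-\eta)\leq(1+\varepsilon)\tau(\HH_v)$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be a minor-closed class of graphs, and consider the hull number problem for the partial cubes in $\mathcal G$.
\begin{itemize}
\item[(i)] If some apex graph is not in $\mathcal G$, the problem is solvable in polynomial time.
\item[(ii)] If $\mathcal G$ contains all apex graphs but not all graphs, the problem is NP-complete, has a polynomial-time approximation scheme, and is solvable in time $n^{O(\sqrt{\hn{G}})}$.
\item[(iii)] If $\mathcal G$ contains all graphs, the problem is APX-hard.
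\end{itemize}
\end{theorem}
\begin{proof}
Part~(i) is Corollary~\ref{cor:apex} and part~(iii) is Observation~\ref{obs:APX}. The first two assertions of~(ii) are Theorems~\ref{thm:NP} and~\ref{thm:ptas}. For the third, compute a hull set of size at most $2\,\hn{G}$ with Theorem~\ref{thm:ptas}, and then apply Theorem~\ref{thm:dec}(ii), Observation~\ref{obs:geo} and Corollary~\ref{cor:dp}.
\end{proof}

\section{Conclusions}\label{sec:con}
For hitting halfspaces, a separator of small convex rank serves as well as a separator of small size. This principle gives all the algorithms in Theorem~\ref{thm:main}. Unless ${\rm P}={\rm NP}$, it accounts for every minor-closed class in which the hull number of partial cubes is polynomial. We leave the following questions open.

\begin{itemize}
\item Can the hull number $h$ of a partial cube without $M$-minor be computed in time $f(h)\,n^{O(1)}$, for every fixed $M$?
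\item Does the approximation scheme of Theorem~\ref{thm:ptas} extend to vertex weights?
\item Does Theorem~\ref{thm:dec}(ii) hold for all $S_3$-graphs?
\end{itemize}

\end{document}
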